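\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[The sharp angular condition for $(4+1)$ NLW]
{Global Regularity and Scattering for General Non-Linear Wave Equations
in $(4+1)$ Dimensions: The Sharp Angular Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sterbenz proved global regularity and scattering for systems of the type
$\Box\phi=\phi\,\partial\phi+\phi^3$ on $\R^{4+1}$, such as the Yang--Mills
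equations in the Lorentz gauge, for data which are small in the critical
Besov space together with one angular derivative. We replace angular
regularity by a weaker, translation invariant condition: the $L^2$ norm of
the Fourier transform on cones of aperture $\theta$ is $O(\theta^\sigma)$ for
some $\sigma>\frac12$. We also obtain well-posedness and scattering with
$s$ angular derivatives for every $\frac12<s\le1$. Both thresholds are
sharp for this class of systems: at $\sigma=s=\frac12$ there are arbitrarily
small test function data whose solutions blow up.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much angular control of small, scale invariant
data is needed to solve the system
\begin{equation}\label{system}
 \Box\phi=\mathcal{Q}(\phi,\partial\phi)+\mathcal{C}(\phi,\phi,\phi),
 \qquad \phi[0]=(f,g),
\end{equation}
globally on $(4+1)$ dimensional Minkowski space. Here $\phi$ is vector
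valued, $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla_x)$ and
$\phi[t]=(\phi(t),\partial_t\phi(t))$. The maps $\mathcal Q$ and
$\mathcal C$ are bilinear and trilinear with constant coefficients. No null
condition is imposed. The motivating example is the Yang--Mills system,
which in the Lorentz gauge $\partial^\alpha A_\alpha=0$ reduces to
\[
 \Box A_\beta=[A^\alpha,\partial_\alpha A_\beta]+[A^\alpha,F_{\alpha\beta}],
 \qquad
 F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta].
\]

For smooth and rapidly decaying data, global existence goes back to
Klainerman \cite{Kl} and H\"ormander \cite{Hor}. The scaling
$\phi\mapsto\la\phi(\la t,\la x)$ suggests a much larger class. Let $P_\la$,
$\la\in2^{\mathbb Z}$, be the Littlewood--Paley projections. For a norm $X$
which scales like $L^2(\R^4)$, put
\begin{align*}
 \lp{(f,g)}{\cB(X)}&=\sum_\la\big(\la\lp{P_\la f}{X}+\lp{P_\la g}{X}\big),\\
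 \lp{(f,g)}{\cH^k(X)}^2&=\sum_\la\la^{2k-2}\big(\la\lp{P_\la f}{X}+\lp{P_\la g}{X}\big)^2 .
\end{align*}
Thus $\cB(L^2)=\dot B^1_{2,1}\times\dot B^0_{2,1}$ is the critical Besov space.
In five space dimensions the local theory comes arbitrarily close to scaling
\cite{Ta}, and in six or more the critical Besov space is reached \cite{S1}.
In four dimensions parallel interactions are too strong for this. Sterbenz
\cite{S2} controlled them with the rotation fields
$\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and the Strichartz estimates of
\cite{S3}. With the notation
\[
 \lp{h}{H^s_\Omega}=\big\Vert\big(1-\textstyle\sum_{i<j}\Omega_{ij}^2\big)^{s/2}h\big\Vert_{L^2},
\]
he proved global well-posedness and scattering for small data in
$\cB(H^1_\Omega)$. In \cite[Remark 1.4]{S2} he suggested, without proof, that
$s>\frac12$ should be enough. He also raised the expectation that this is
still a quarter of a derivative from the truth, in that compactly supported
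data which are small in $H^{\frac54+}$ should give global solutions.

Later work has mostly used either the structure of a particular system or
symmetry. For Yang--Mills, the energy space theory was settled in the Coulomb
and caloric gauges by Krieger--Tataru \cite{KrT} and Oh--Tataru \cite{OT}.
These proofs rest on null structure and gauge renormalization, and do not apply
to \eqref{system}. In the Lorentz gauge, Pecher \cite{P} has local results
above scaling, and Hong \cite{Ho} treats the $(4+1)$ Maxwell--Klein--Gordon
system at scaling with additional angular regularity. Radial solutions of
related equations are studied in \cite{HWY,LW}. For general systems
\eqref{system} and general scale invariant data, we know of no improvement
on \cite{S2}.

Our hypothesis comes from the following heuristic. A high frequency wave moving
along a null ray with direction $\om$ is amplified by the exponential of the
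integral of the low frequency field along that ray. A unit frequency free wave
$u_\theta$ moving at angle $\theta$ to $\om$ contributes at most about
$\theta^{-1/2}\lp{u_\theta(0)}{L^2}$ to this integral. This suggests that only
the mass in narrow cones matters, and angular smoothness does not. We therefore
use the Morrey type norm
\begin{equation}\label{morrey}
 \lp{h}{M^\sigma}=\sup_{\om\in\Sp,\ 0<\theta\le1}\theta^{-\sigma}
 \lp{\widehat h}{L^2(\{|\xi\wedge\om|\le\theta|\xi|\})} .
\end{equation}
It depends only on $|\widehat h|$, and $H^s_\Omega\subset M^\sigma$ for
$0\le\sigma\le s<\frac32$.

\begin{thm}[Global well-posedness without angular regularity]\label{main}
Let $\frac12<\sigma<\frac34$ and $X=M^\sigma$. There are $\eta_0,C>0$ such that,
if $\lp{(f,g)}{\cB(X)}\le\eta_0$, then \eqref{system} has a global solution
with $\phi[\cdot]\in C(\R;\cB(L^2))$ and
\begin{equation}\label{bound}
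 \sup_t\lp{\phi[t]}{\cB(X)}\le C\lp{(f,g)}{\cB(X)} .
\end{equation}
The solution depends on the data in a Lipschitz way in these norms. For every
$k>1$, and for $X'=X$ or $X'=L^2$,
\begin{equation}\label{persist}
 \sup_t\lp{\phi[t]}{\cH^k(X')}\le C_k\lp{(f,g)}{\cH^k(X')} .
\end{equation}
In particular, data lying in every $\cH^k(L^2)$ give smooth solutions, and $\phi$ is
the unique limit of such solutions as their data tend to $(f,g)$ in $\cB(X)$.
It is also the only solution in a small ball of the space $G$ of Section
\ref{spaces}.
\end{thm}

The spaces $M^\sigma$ decrease as $\sigma$ increases, so global existence
follows for every $\sigma>\frac12$.

\begin{thm}[Fractional angular regularity]\label{angular}
Let $\frac12<s\le1$. Then Theorem \ref{main} holds with $X=H^s_\Omega$, and
$\phi[\cdot]\in C(\R;\cB(H^s_\Omega))$.
\end{thm}

The case $s=1$ is the main theorem of \cite{S2}.

\begin{thm}[Scattering]\label{scatter}
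In either theorem there are free waves $\phi^{\pm\infty}$ with data in $\cB(X)$ such
that $\phi[t]-\phi^{\pm\infty}[t]\to0$ in $\cB(X')$ as $t\to\pm\infty$. Here
$X'=L^2$ for Theorem \ref{main} and $X'=H^s_\Omega$ for Theorem
\ref{angular}. If the data lie in $\cH^k(X')$, $k>1$, the convergence holds
in that space too.
\end{thm}

Neither threshold can be attained.

\begin{thm}[Blow-up at the endpoint]\label{blowup}
The real system
\begin{equation}\label{bad}
 \Box u=0,\qquad \Box v=(\partial_t-\partial_1)(uv+v^2)
\end{equation}
has $C_0^\infty$ data of arbitrarily small norm in
$\cB(H^{1/2}_\Omega)$, and hence in $\cB(M^{1/2})$, for which there is no
smooth solution on $[0,2]\times\R^4$.
\end{thm}

Finally, the threshold for compactly supported data is $\frac32$, and not
$\frac54$. The theorem of \cite{S2} covers $k>2$ in the next statement.

\begin{thm}[Compactly supported data]\label{compact}
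If $k>\frac32$, data supported in the unit ball and small in
$H^k\times H^{k-1}$ give global solutions of \eqref{system} which scatter. If
$k<\frac32$, the equation $\Box v=(\partial_t-\partial_1)(v^2)$ has smooth data
supported in the unit ball, arbitrarily small in $H^k\times H^{k-1}$, with no
global smooth solution.
\end{thm}

\begin{rem}
By the H\"older and Hausdorff--Young inequalities, Theorem \ref{main} applies
to small data in the critical spaces
$\dot B^{4/q-1}_{q,1}\times\dot B^{4/q-2}_{q,1}$ for $1\le q<\frac32$.
Integrability of the Fourier transform was used earlier by Gr\"unrock \cite{G}
to approach scaling in the local theory in three dimensions.
\end{rem}

\begin{rem}
Sharpness refers to the class \eqref{system}. We make no claim that the
thresholds are sharp for the Yang--Mills system itself.
\end{rem}

\begin{rem}
From \cite{S2} we take the idea that angular non-concentration can stand in for
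a null form. Auxiliary $L^1_t$ norms away from the cone come from
\cite{KM,Ta,S1,S2}. The spaces $U^2$ and $V^2$ come from \cite{KoT,HHK}, and were
applied to a division problem in \cite{CH1}.

The Strichartz estimates of \cite{S3} are not available for our data, and three
devices replace them. Proposition \ref{mixed}, a directional Strichartz
estimate, propagates the norm \eqref{morrey}. Proposition \ref{twoscale} shows
that the two-scale estimates of \cite{KT,KRT} are square summable over the scale.
This removes the logarithmic divergence in the
$High\times High\Rightarrow Low$ interaction which is pointed out in the
introduction of \cite{S2}. Lastly, we estimate the auxiliary norms one
direction at a time. Averaging over directions then controls differences of
solutions, and gives Theorem \ref{angular} without paraproducts on the sphere.
\end{rem}

\section{Notation and preliminary setup}

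Fix $\frac12<\sigma<\frac34$, and set
\[
 p=\tfrac3\sigma\in(4,6),\qquad \ep=\tfrac14(\sigma-\tfrac12),\qquad
 \sigma'=\sigma-\ep=\tfrac12+3\ep,\qquad c=2^{-20}.
\]
Implicit constants may depend on these numbers and on the system. In
$L^qL^r$ the outer norm is in time. An \emph{angle} is a dyadic number in
$(0,8]$. Sums over $\alpha$ or $\beta$ run over angles unless stated otherwise.

Let $\chi$ be smooth, even, non-increasing on $[0,\infty)$, equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. The symbol of $P_\la$ is
$\chi(|\xi|/\la)-\chi(2|\xi|/\la)$. A function has \emph{frequency $\la$} if
its spatial Fourier transform is supported in $\la/2\le|\xi|\le2\la$.

Given $\om\in\Sp$, let $\xi_\perp$ be the component of $\xi$ orthogonal to $\om$,
and let $R^\om_\rho$ be the multiplier with symbol $\chi(|\xi_\perp|/\rho)$.
A multiplier is \emph{disposable} if it is convolution in $x$ with a measure of mass
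$O(1)$. Both $P_\la$ and $R^\om_\rho$ are disposable. We shall use the norm
\[
 \lp{h}{E_\om}=\sup_{a\in\R}\Big(\int_{\om^\perp}|h(a\om+y)|^p\,dy\Big)^{1/p}.
\]

Write $D=\sqrt{-\Delta}$ and $I_\pm N(t)=\int_0^te^{\pm i(t-t')D}N(t')\,dt'$.
The half waves $\phi_\pm=\frac12(\phi\pm(iD)^{-1}\partial_t\phi)$ satisfy
$\phi=\phi_++\phi_-$ and $\partial_t\phi=iD(\phi_+-\phi_-)$. In terms of them,
\eqref{system} reads
\begin{equation}\label{duhamel}
 \phi_\pm=e^{\pm itD}\phi_\pm(0)\pm(2iD)^{-1}I_\pm
 \big(\mathcal Q(\phi,\partial\phi)+\mathcal C(\phi,\phi,\phi)\big).
\end{equation}

\section{Strichartz Estimates}

Let $\psi\in C_0^\infty((0,\infty))$. By stationary phase, the kernel $K_t$ of
$e^{itD}\psi(D)$ obeys the standard bound
\begin{equation}\label{kernel}
 |K_t(x)|\lesssim\langle t\rangle^{-3/2}\langle|t|-|x|\rangle^{-10}.
\end{equation}
For $f$ of frequency $\la$ we have the classical estimates (see \cite{KeT})
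\begin{equation}\label{classical}
 \lp{e^{\pm itD}f}{L^2L^r}\lesssim\la^{\frac32-\frac4r}\lp{f}{L^2},\qquad 6<r<\infty .
\end{equation}

\begin{prop}[Directional Strichartz estimate]\label{mixed}
If $f$ has frequency $\la$, and $|\xi_\perp|\sim\la\beta$ on the support of
$\widehat f$, then
\begin{equation}\label{mixed_est}
 \lp{e^{\pm itD}f}{L^2E_\om}\lesssim\la^{\frac32-\sigma}\beta^{\frac12-\sigma}\lp{f}{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Take $\la=1$ and $\om=e_1$, and write $x=(x_1,x')$. Let
$m(\xi)=\psi(|\xi|)\psi(|\xi'|/\beta)$, with $\psi$ real and $m=1$ on the support of
$\widehat f$. The operator with symbol $e^{it|\xi|}m^2$ is a convolution in $x_1$.
Its kernel $\mathcal K(t,x_1)$ is the multiplier in $x'$ with symbol
\[
 \frac1{2\pi}\int e^{i(x_1\xi_1+t|\xi|)}m(\xi)^2\,d\xi_1 .
\]
We have $\partial_{\xi_1}^2|\xi|=|\xi'|^2/|\xi|^3\sim\beta^2$, so van der
Corput's lemma gives
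$\lp{\mathcal K}{L^2\to L^2}\lesssim\langle\beta^2t\rangle^{-1/2}$.
The support of $m$ has measure $O(\beta^3)$, and $\psi^2(|\xi'|/\beta)$ is
disposable. Hence \eqref{kernel} gives
\[
 \lp{\mathcal K}{L^1\to L^\infty}\lesssim\min(\beta^3,|t|^{-3/2})
 \sim\beta^3\langle\beta^2t\rangle^{-3/2}.
\]
By interpolation, uniformly in $x_1$,
\[
 \lp{\mathcal K(t,x_1)}{L^{p'}(\R^3)\to L^p(\R^3)}
 \lesssim\beta^{3-\frac6p}\langle\beta^2t\rangle^{-\frac32+\frac2p}.
\]
The full operator therefore maps $L^1_{x_1}L^{p'}_{x'}$ to $E_\om$ with this norm.
Since $p>4$, its integral in $t$ is $O(\beta^{1-2\sigma})$. The $TT^*$
argument and Young's inequality finish the proof.
\end{proof}

From now on fix $r=6/(1-\ep)$, so that $6<r<8$. For dyadic $L$, tile $\R^4$ by cubes
$\Gamma$ of side $L$, and set
\[
 \lp{h}{Y_L}=\Big(\sum_\Gamma\lp{h}{L^2(\Gamma)}^r\Big)^{1/r}\le\lp{h}{L^2}.
\]
The bound for a single term in the next sum is the two-scale estimate of
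\cite{KRT}.

\begin{prop}[Square summed two-scale estimate]\label{twoscale}
If $f$ has frequency $\sim1$, then
\begin{equation}\label{twoscale_est}
 \sum_{L\gtrsim1}L^{-2}\lp{e^{\pm itD}f}{L^2Y_L}^2\lesssim\lp{f}{L^2}^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $T_L:L^2\to L^2Y_L$ be the operator $e^{itD}\psi(D)$. A sphere meets a
cube of side $L$ in a set of area $O(L^3)$. So \eqref{kernel} and Schur's test
show that $e^{itD}\psi^2(D)$ maps $L^2(\Gamma')$ to $L^2(\Gamma)$ with norm
$O((LL'/|t|)^{3/2})$, for any cubes of sides $L'$ and $L$. This is a bound from
$\ell^1L^2$ to $\ell^\infty L^2$. Interpolation with the $L^2$ bound gives
\begin{equation}\label{cubedisp}
 \lp{e^{itD}\psi^2(D)}{Y_{L'}^*\to Y_L}\lesssim\big(1+|t|/LL'\big)^{-a},
 \qquad a=\tfrac32-\tfrac3r>1 .
\end{equation}
Taking $L=L'$, we find $\Vert T_L\Vert\lesssim L$.

Now let $L\le L'$. Cut the time axis into intervals of length
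$\ell=L^{1/2}L'^{3/2}$, and decompose $T_LT_{L'}^*$ accordingly. On a single
interval $T_{L'}$ has norm $O(\ell^{1/2})$, by conservation of the $L^2$ norm.
Pairs of equal or adjacent intervals therefore contribute
$O(L\ell^{1/2})$ in total. By \eqref{cubedisp} and Young's inequality, the other pairs
contribute $O(LL'(LL'/\ell)^{a-1})$. Thus
\[
 (LL')^{-1}\Vert T_LT_{L'}^*\Vert\lesssim(L/L')^{1/4}+(L/L')^{(a-1)/2}.
\]
Schur's test now gives
$\lp{\sum_LL^{-1}T_L^*h_L}{L^2}^2\lesssim\sum_L\lp{h_L}{L^2Y_L^*}^2$, which is
dual to \eqref{twoscale_est}.
\end{proof}

\section{Multipliers and Function Spaces}\label{spaces}

\subsection{Atomic spaces}
A $U^q_\pm$ atom is a function $\sum_j1_{J_j}(t)e^{\pm itD}f_j$, where the
$J_j$ form a finite partition of $\R$ into right-open intervals and
$\sum\lp{f_j}{L^2}^q\le1$. Let $U^q_\pm$ be the corresponding atomic space, and put
$U_\pm=U^2_\pm$. Let $V_\pm$ be the space of right continuous $w$, normed by
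$\lp{w}{L^\infty L^2}$ plus the $2$-variation of $e^{\mp itD}w$ in $L^2$.
These are the spaces of \cite{HHK} with the free waves added. Let $Q^\pm_{<d}$
have symbol $\chi((\tau\mp|\xi|)/d)$, and let $Q^\pm_{\ge d}=1-Q^\pm_{<d}$.

Each function below carries a sign, and $Q$ and $I$ are used with the matching
sign. All our estimates hold for all choices of signs, so we omit them.

We use the following facts from \cite[Section 2]{HHK}; see also \cite{CH1}.
First, $U\subset V\subset U^q$ for $q>2$. Second, $Q_{<d}$ is uniformly bounded on $U$.
Third,
\begin{align}
 \lp{Q_{\ge d}w}{L^2L^2}&\lesssim d^{-1/2}\lp{w}{V},\label{mod}\\
 \lp{IN}{U}&\lesssim\sup\Big|\int\langle N,w\rangle\,dt\Big|,\label{dual}
\end{align}
where the supremum is over $w$ with compact support in time and $\lp{w}{V}\le1$.

The duality \eqref{dual} is stated in \cite{HHK} for $N\in L^1L^2$. It extends to
$N\in L^1_{loc}L^2$ as follows. If the supremum is finite, concatenating test
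functions bounds $\sum_j\lp{I(1_{J_j}N)}{U}^2$ uniformly over families of disjoint bounded
intervals. Hence $I(1_{[-n,n)}N)$ is a Cauchy sequence in $U$.

From \eqref{mod} and \eqref{dual} we get
\begin{equation}\label{energy}
 \lp{I(N'+N'')}{U}\lesssim\lp{N'}{L^1L^2}+d^{-1/2}\lp{N''}{L^2L^2}
 \qquad\text{if } Q_{<d}N''=0 .
\end{equation}

Three further facts are checked directly on atoms. The estimates
\eqref{classical}, \eqref{mixed_est} and \eqref{twoscale_est} hold for $u\in U$
with the same Fourier support, with $\lp{u}{U}$ on the right. If spatial
multipliers $T_j$ have symbols with $\sum|m_j|^2\lesssim1$, then
\begin{equation}\label{orth}
 \sum_j\lp{T_ju}{U}^2\lesssim\lp{u}{U}^2 .
\end{equation}
If $P_1,\dots,P_n$ project onto disjoint sets of spatial frequencies, then
$\sum_j\lp{P_jw}{L^\infty L^2}^q\le\lp{w}{U^q}^q$ for $q>2$. By H\"older's inequality this gives
\begin{equation}\label{Vorth}
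 \sum_{j=1}^n\lp{P_jw}{L^\infty L^2}^2\lesssim_q n^{1-2/q}\lp{w}{V}^2 .
\end{equation}
Square summation in $V$ with a small loss of this kind is also used in \cite{CH2}.

\subsection{The iteration spaces}
Let $u\in U$ have frequency $\la$. For $\gamma>0$ and an angle $\alpha$, define
\begin{align*}
 a_u(\om,\gamma)&=\lp{R^\om_{\la\gamma}u}{U},&
 z_u(\om,\alpha)&=\la^{-1}(\la\alpha)^\sigma
 \lp{R^\om_{\la\alpha}Q_{\ge c\la\alpha^2}u}{L^1E_\om},\\
 A_u(\om)&=\sup_\gamma\gamma^{-\sigma'}a_u(\om,\gamma),&
 Z_u(\om)&=\sum_\alpha\alpha^{-\ep}z_u(\om,\alpha),
\end{align*}
and
\[
 \lp{u}{M}=\sup_{\om,\gamma}\gamma^{-\sigma}a_u(\om,\gamma).
\]
The quantity $a_u$ increases with $\gamma$, and equals $\lp{u}{U}$ for
$\gamma\ge2$. It is continuous in $\om$. By Fatou's lemma, $z_u$ is lower
semicontinuous in $\om$. A disposable multiplier increases these quantities by at
most a constant factor.

For a Borel function $h$ on $\Sp$, let $\lp{h}{*}=\sup_\nu\lp{h}{L^2(\nu)}$. The
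supremum is over all positive measures such that
\begin{equation}\label{frostman}
 \nu(\{\om':|\om'-\om|\le\theta\})\le\theta^{2\sigma}\qquad\text{for all }\om,\theta .
\end{equation}
With $u_\la=P_\la u$, our two main norms are
\begin{align*}
 \lp{u}{G}&=\sum_\la\la\lp{u_\la}{M}+\sup_\om\sum_\la\la Z_{u_\la}(\om),\\
 \lp{u}{F}&=\sum_\la\la\lp{u_\la}{U}+\Big\Vert\sum_\la\la Z_{u_\la}\Big\Vert_* .
\end{align*}
We use the same notation for any family $(u_\la)$ in which $u_\la$ has
frequency $\la$. It is important that the sum over $\la$ lies inside the
supremum over $\om$.

Both norms are rotation invariant, both are complete by Fatou's
lemma, and $\lp{u}{F}\lesssim\lp{u}{G}$. Since $z_u=0$ for free waves,
\begin{equation}\label{free}
 \lp{e^{\pm itD}f}{G}\lesssim\sum_\la\la\lp{f_\la}{M^\sigma},\qquad
 \lp{e^{\pm itD}f}{F}\lesssim\sum_\la\la\lp{f_\la}{L^2}.
\end{equation}
In the other direction, $\sup_t\lp{u_\la(t)}{M^\sigma}\lesssim\lp{u_\la}{M}$.

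\begin{lem}\label{Alem}
If $u$ has frequency $\la$, then $\sup_\om A_u\lesssim\lp{u}{M}$ and
$\lp{A_u}{*}\lesssim\lp{u}{U}$.
\end{lem}

\begin{proof}
The first bound is immediate. For the second, let $\{\om_j\}$ be a maximal
$\alpha$-separated subset of $\Sp$. By \eqref{frostman} and \eqref{orth},
\[
 \int a_u(\om,\alpha)^2\,d\nu\lesssim\alpha^{2\sigma}\sum_ja_u(\om_j,C\alpha)^2
 \lesssim\alpha^{2\sigma}\lp{u}{U}^2 .
\]
Now use $A_u\lesssim\sum_\alpha\alpha^{-\sigma'}a_u(\cdot,\alpha)$ and $\sigma'<\sigma$.
\end{proof}

\section{Estimates of Sobolev Type}

The inclusion $H^s_\Omega\subset M^\sigma$ for $0\le\sigma\le s<\frac32$ is the $L^2$ case
of \cite[Lemma 5.2]{S2}. It follows by applying H\"older's inequality and the embedding
$H^s(\Sp)\subset L^{6/(3-2s)}(\Sp)$ to $\widehat h$ on each sphere.

\begin{lem}[Local Sobolev estimates]
If $h$ has frequency $\la$ and Fourier support in $|\xi_\perp|\lesssim\rho$, then
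\begin{equation}\label{B1}
 \lp{h}{L^\infty}\lesssim\rho^\sigma\lp{h}{E_\om}\lesssim(\la\rho^3)^{1/q}\lp{h}{L^q},
 \qquad1\le q\le p .
\end{equation}
If the symbol of $\Pi$ is bounded by one and supported in
$|\xi_\perp|\lesssim\rho$, then
\begin{equation}\label{B2}
 \lp{\Pi(h_1h_2)}{L^2}\lesssim\rho^\sigma\lp{h_1}{E_\om}\lp{h_2}{L^2}.
\end{equation}
Finally,
\begin{equation}\label{B3}
 \lp{P_\la(h_1h_2)}{L^{r/2}}\lesssim\la^{4-\frac8r}\lp{h_1}{Y_{1/\la}}\lp{h_2}{Y_{1/\la}} .
\end{equation}
\end{lem}

\begin{proof}
Since $\sigma=3/p$, \eqref{B1} is Bernstein's inequality. For \eqref{B2}, apply the
H\"older and Bernstein inequalities on each hyperplane orthogonal to $\om$.
For \eqref{B3}, note that on a cube $\Gamma$ of side $1/\la$,
\[
 |P_\la(h_1h_2)|\lesssim\la^4\sum_{\Gamma'}
 \langle\la\operatorname{dist}(\Gamma,\Gamma')\rangle^{-10}
 \lp{h_1}{L^2(\Gamma')}\lp{h_2}{L^2(\Gamma')},
\]
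and use the Young and H\"older inequalities for sequences.
\end{proof}

Let $u$ have frequency $\la$, and write $\bar\gamma=\min(\gamma,1)$. Split
$R^\om_{\la\gamma}u$ into shells $|\xi_\perp|\sim\la\beta$ with
$\beta\lesssim\bar\gamma$. Each shell has $U$ norm $O(\beta^{\sigma'}A_u(\om))$.
Summing \eqref{mixed_est} over the shells, and then using \eqref{B1}, we obtain
\begin{equation}\label{axis}
\begin{aligned}
 \lp{R^\om_{\la\gamma}u}{L^2E_\om}&\lesssim\la^{\frac32-\sigma}\bar\gamma^{\frac12-\ep}A_u(\om),\\
 \lp{R^\om_{\la\gamma}u}{L^2L^\infty}&\lesssim\la^{\frac32}\bar\gamma^{1+3\ep}A_u(\om).
\end{aligned}
\end{equation}

\begin{lem}[Recovery of the $Z$ norms]\label{Zlem}
Let $N\in L^\infty L^2$ have frequency $\la$ and Fourier support in
$|\xi_\perp|\le2\la\alpha$. Put
\[
 \zeta(N)=\la^{-1}(\la\alpha)^\sigma\lp{Q_{\ge c\la\alpha^2}IN}{L^1E_\om}.
\]
Then
\begin{equation}\label{Z1}
 \zeta(N)\lesssim\alpha^{-1/2}\lp{N}{L^1L^2}.
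\end{equation}
Let $d\ge c\la\alpha^2$. If $d\sim\la\alpha^2$, or if $N$ has space-time Fourier
support in $||\tau|-|\xi||\ge4d$, then also
\begin{equation}\label{Z2}
 \zeta(N)\lesssim\frac{(\la\alpha)^\sigma}{\la d}\lp{N}{L^1E_\om}.
\end{equation}
\end{lem}

\begin{proof}
On functions with this spatial Fourier support, $e^{\pm it'D}$ is convolution
with a kernel of $L^1$ norm $O((1+\la\alpha^2|t'|)^3)$. To see this for small
$\alpha$, treat the two signs of $\xi\cdot\om$ separately. After a translation
the phase is
\[
 t'(|\xi|-|\xi\cdot\om|)=t'|\xi_\perp|^2/(|\xi|+|\xi\cdot\om|).
\]
When the box $\la\times(\la\alpha)^3$ is rescaled to unit size, all derivatives
of this phase are $O(\la\alpha^2|t'|)$. The claim follows because a symbol in $H^3(\R^4)$ has an
integrable kernel. For $\alpha\sim1$ no translation is needed.

After conjugation by $e^{\pm itD}$, the operator $Q_{<d}$ is convolution in time with a
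rescaled Schwartz function of integral one. Hence
\[
 Q_{\ge d}IN(t)=\int k(d\cdot t')\,e^{\pm it'D}N(t-t')\,dt',
\]
where $k$ is a fixed bounded, rapidly decreasing function. For $d\ge c\la\alpha^2$ it follows that
\[
 \lp{Q_{\ge d}IN}{L^1E_\om}\lesssim d^{-1}\lp{N}{L^1E_\om}.
\]
This proves \eqref{Z2} when $d\sim\la\alpha^2$. Under the support
assumption we have $Q_{\ge c\la\alpha^2}IN=Q_{\ge d}IN$, so it proves
that case too. Finally, \eqref{Z1} follows from \eqref{Z2} with
$d=c\la\alpha^2$ and \eqref{B1} with $q=2$.
\end{proof}

\section{A Bilinear Decomposition at a Fixed Angle}

Let $u$ and $v$ have frequencies $\la_1\le\la_2$, and consider
$P_{\la_0}(uv)$. It vanishes unless we are in one of two cases:
\begin{align*}
 Low\times High:&\quad\la_1\le\la_2/32,\quad\la_2/4\le\la_0\le8\la_2;\\
 High\times High:&\quad\la_1\ge\la_2/16,\quad\la_0\le8\la_2 .
\end{align*}
Put $\mu=\min(\la_0,\la_1)$. In both cases $\mu\sim\la_0\la_1/\la_2$.

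\begin{lem}\label{block}
Let $\om\in\Sp$, let $\beta$ be an angle, and let $0<\theta\le c\beta$. Let $S$ be a
disposable multiplier such that $Su$ has Fourier support in
$\la_1\beta/16\le|\xi_\perp|\le\la_1\beta$. Let the symbol of $\Pi$ be bounded
by one and supported where $\la_0/2\le|\xi|\le2\la_0$ and $|\xi_\perp|\le2\la_0\theta$.
Set
\[
 d=c\mu\beta^2,\qquad\gamma=\theta+\frac{\la_1}{\la_2}\beta,\qquad
 \Lambda=\la_1\Big(\frac{\la_0}{\la_2}\Big)^{4\ep}\Big(\frac\theta\gamma\Big)^\sigma .
\]
Write $\Pi(Su\cdot v)=N'+N''$, where $N''=\Pi(Q_{<d}Su\cdot Q_{<d}v)$.
Then $N''$ has Fourier support in $||\tau|-|\xi||\ge4d$, and
\begin{align}
 \lp{N'}{L^1L^2}&\lesssim\Lambda\big(\beta^{-\frac12}a_u(\om,\beta)+z_u(\om,\beta)\big)\,a_v(\om,16\gamma),\label{N1}\\
 d^{-\frac12}\lp{N''}{L^2L^2}&\lesssim\Lambda\,\beta^{-\frac12}a_u(\om,\beta)\,a_v(\om,16\gamma).\label{N2}
\end{align}
\end{lem}

\begin{proof}
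Let $\xi_0=\xi_1+\xi_2$ be the frequencies of the output, of $Su$ and of $v$.
Let $\Theta$ be the angle between $\xi_0$ and $\xi_1$. The support conditions
give $\sin\Theta\ge\beta/32-4\theta\ge\beta/64$. By the law of cosines,
\[
 \big|(|\xi_0|\pm|\xi_1|)^2-|\xi_2|^2\big|
 =2|\xi_0||\xi_1|(1\pm\cos\Theta)\ge|\xi_0||\xi_1|\sin^2\Theta .
\]
Since $|\xi_0|+|\xi_1|+|\xi_2|\le4\max(|\xi_0|,|\xi_1|)$, for every choice of signs we have
\[
 \big||\xi_0|\pm|\xi_1|\pm|\xi_2|\big|
 \ge\tfrac14\min(|\xi_0|,|\xi_1|)\sin^2\Theta\ge2^{-15}\mu\beta^2=32d .
\]
Each factor of $N''$ has modulation at most $2d$. This proves the support
statement.

Next, $|\xi_{2\perp}|\le2\la_0\theta+\la_1\beta\le16\la_2\gamma$. We may
therefore replace $v$ by $R^\om_{16\la_2\gamma}v$, so that
$\lp{v}{U}$ becomes $a_v(\om,16\gamma)$. Also $\lp{Su}{U}\lesssim a_u(\om,\beta)$.

If $h_1$ has frequency $\sim\la_1$ and Fourier support in $|\xi_\perp|\lesssim\la_1\beta$, then
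\eqref{B1} and \eqref{B2} give
\begin{equation}\label{holder}
 \lp{\Pi(h_1h_2)}{L^2}\lesssim\rho^\sigma\lp{h_1}{E_\om}\lp{h_2}{L^2},\qquad
 \rho=\min(\la_0\theta,\la_1\beta)\sim\la_1\beta\,\frac{\la_0}{\la_2}\,\frac\theta\gamma .
\end{equation}
Because $\mu\sim\la_0\la_1/\la_2$ and $\sigma-\frac12=4\ep$,
\begin{equation}\label{numerology}
 \rho^\sigma\cdot\la_1^{\frac32-\sigma}\beta^{\frac12-\sigma}\cdot d^{-\frac12}
 \sim\Lambda\beta^{-\frac12}.
\end{equation}
To prove \eqref{N2}, put $Q_{<d}Su$ in $L^2E_\om$ by \eqref{mixed_est}, put
$Q_{<d}v$ in $L^\infty L^2$, and use \eqref{holder} and \eqref{numerology}.

For \eqref{N1}, write
\[
 N'=\Pi(Su\cdot Q_{\ge d}v)+\Pi(Q_{\ge d}Su\cdot Q_{<d}v).
\]
In the first term put $Su$ in $L^2E_\om$, and put $Q_{\ge d}v$ in $L^2L^2$ by
\eqref{mod}. The resulting constant is \eqref{numerology}.

Consider the second term in the $High\times High$ case. There
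$2\la_0\theta\le2^{-12}\la_1\beta$, so only the part of $v$ with
$|\xi_\perp|\sim\la_2\beta$ contributes. We can then exchange the roles of the two
factors in the previous argument.

In the $Low\times High$ case we have
$d=c\la_1\beta^2$, and so
\[
 \lp{Q_{\ge d}Su}{L^1E_\om}\lesssim\la_1(\la_1\beta)^{-\sigma}z_u(\om,\beta).
\]
Put $Q_{<d}v$ in $L^\infty L^2$ and apply \eqref{holder}.
\end{proof}

\section{Frequency Decomposition of the Nonlinearity}

The nonlinear part of \eqref{duhamel} is a finite linear combination of terms
\[
 \bB(u,v)=D^{-1}I(u\cdot\mathcal Dv),\qquad
 \bT(u^1,u^2,u^3)=D^{-1}I(u^1u^2u^3),
\]
where $\mathcal D$ is one of $D,\partial_1,\dots,\partial_4$. For arguments in
$F$, these products and their Littlewood--Paley expansions converge in
$L^\infty L^{4/3}$.

\begin{thm}[Solution of the division problem]\label{division}
We have
\begin{align*}
 \lp{\bB(u,v)}{G}&\lesssim\lp{u}{G}\lp{v}{G},\\
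 \lp{\bB(u,v)}{F}&\lesssim\min\big(\lp{u}{G}\lp{v}{F},\ \lp{u}{F}\lp{v}{G}\big),\\
 \lp{\bT(u^1,u^2,u^3)}{G}&\lesssim\lp{u^1}{F}\lp{u^2}{F}\lp{u^3}{F}.
\end{align*}
\end{thm}

\subsection{List of dyadic estimates}
Let $u=(u_{\la_1})$ be a family, let $v$ have frequency $\la_2$, and let
$\la_0\le8\la_2$. Put $N=P_{\la_0}\sum_{\la_1\le\la_2}u_{\la_1}v$. In Sections
\ref{secI} and \ref{secII} we prove
\begin{align}
 \lp{IN}{U}&\lesssim(\la_0/\la_2)^{4\ep}
 \min\big(\lp{u}{G}\lp{v}{U},\ \lp{u}{F}\lp{v}{M}\big),\label{Uest}\\
 \lp{IN}{M}&\lesssim(\la_0/\la_2)^{4\ep}\lp{u}{G}\lp{v}{M},\label{Mest}
\end{align}
and, for each $\la_1\le\la_2$ and each $\om$,
\begin{equation}\label{Zest}
 \sum_{\la_0}Z_{IP_{\la_0}(u_{\la_1}v)}(\om)\lesssim
 \la_1\big(A_{u_{\la_1}}(\om)+Z_{u_{\la_1}}(\om)\big)A_v(\om).
\end{equation}

\begin{proof}[Proof of Theorem \ref{division}]
Split $u\cdot\mathcal Dv$ according to which factor has the higher frequency,
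and call that frequency $\la_2$. The multiplier $\la_2^{-1}\mathcal D$ is
disposable at each frequency $\le\la_2$, and $\la_0D^{-1}$ is disposable at
frequency $\la_0$. Summing \eqref{Uest} and \eqref{Mest} over $\la_0$ and
$\la_2$ therefore bounds the first parts of the $F$ and $G$ norms.

For the second parts, put $\mathcal A_u=\sum_\la\la(A_{u_\la}+Z_{u_\la})$. Then
\eqref{Zest} gives
\[
 \sum_{\la_0}\la_0Z_{P_{\la_0}\bB(u,v)}(\om)\lesssim\mathcal A_u(\om)\mathcal A_v(\om).
\]
By Lemma \ref{Alem}, $\sup\mathcal A_u\lesssim\lp{u}{G}$ and
$\lp{\mathcal A_u}{*}\lesssim\lp{u}{F}$. Both bilinear estimates follow.

Now let $u^1,u^2,u^3$ have frequencies $\la_1\le\la_2\le\la_3$. Put the first two
in $L^2L^{2p}$ by \eqref{classical}, and the third in $L^\infty L^2$. Bernstein's
inequality gives
\begin{equation}\label{cubic}
\begin{aligned}
 \lp{R^\om_{\la_0\gamma}P_{\la_0}(u^1u^2u^3)}{L^1L^2}
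 &\lesssim(\la_0^4\gamma^3)^{\frac\sigma3}(\la_1\la_2)^{\frac32-\frac{2\sigma}3}\prod_j\lp{u^j}{U}\\
 &\lesssim\gamma^\sigma(\la_0/\la_3)^{\frac{4\sigma}3}\prod_j\la_j\lp{u^j}{U},
\end{aligned}
\end{equation}
where we used $\sigma<\frac34$. By \eqref{energy} this controls the $M$ norm.
By \eqref{Z1} it controls the $Z$ norm, because $\sigma-\frac12-\ep>0$. Sum over
$\la_0\lesssim\la_3$ and then over the $\la_j$.
\end{proof}

\subsection{Proof of the existence and scattering theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{free} and Theorem \ref{division}, the right side of \eqref{duhamel} is a
contraction on a small ball of $G$. This gives existence, uniqueness in the
ball, \eqref{bound} and Lipschitz dependence. Each dyadic piece of the solution
is continuous in $L^2$, and the series converges uniformly in $\cB(L^2)$.

To prove \eqref{persist}, expand the solution as $\sum_{n\ge1}\Phi_n$, where $\Phi_n$
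is $n$-linear in the data. It is a sum of at most $C^n$ compositions of $\bB$ and
$\bT$. Hence, with a larger $C$, it maps $\cB(M^\sigma)^n$ to $G$ with norm at most $C^n$.
The same bound holds into $F$ if any one argument is measured in $\cB(L^2)$.

Let $b_\la=\la\lp{P_\la f}{X'}+\lp{P_\la g}{X'}$. Let $\Vert\cdot\Vert$ denote the
$M$ norm if $X'=M^\sigma$, and the $U$ norm if $X'=L^2$. The function
$P_{\la_0}\Phi_n$ vanishes when all $n$ arguments have Fourier support in
$|\xi|\le\la_0/(4n)$. By multilinearity,
\[
 \la_0\Vert P_{\la_0}\Phi_n\Vert\le nC^n\eta_0^{n-1}\sum_{\la\gtrsim\la_0/n}b_\la .
\]
For $k>1$, Young's inequality gives
\[
 \Big(\sum_{\la_0}\la_0^{2k}\Vert P_{\la_0}\Phi_n\Vert^2\Big)^{1/2}
 \lesssim_kn^kC^n\eta_0^{n-1}\lp{(f,g)}{\cH^k(X')}.
\]
If $C\eta_0<1$, this is summable in $n$ for every $k$, and \eqref{persist} follows.
Smoothness follows from \eqref{persist} and the equation. Frequency truncations
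of the data converge in $\cB(X)$, so Lipschitz dependence gives the statement about limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angular}]
Choose $\sigma\le s$. Let $O_\vartheta$ be the rotation through $\vartheta\in(0,1)$ in a
coordinate plane, and put $\delta_\vartheta h=h\circ O_\vartheta-h$. For a non-negative
function $b(\vartheta)$ define
\[
 [b]_s=\Big(\int_0^1\vartheta^{-2s}b(\vartheta)^2\frac{d\vartheta}\vartheta\Big)^{1/2}\quad(s<1),
 \qquad[b]_1=\sup_\vartheta\vartheta^{-1}b(\vartheta).
\]
The integral is an upper integral, and a sum over the six coordinate planes is understood.

By the spectral theorem,
$[\,\lp{\delta_\vartheta h}{L^2}]_s\sim\sum_{i<j}\lp{|\Omega_{ij}|^sh}{L^2}$. On
spherical harmonics of degree $l$ we have $|\Omega_{ij}|\le l$ and
$\sum|\Omega_{ij}|^2=l(l+2)$. Thus $\sum|\Omega_{ij}|^{2s}\sim l^{2s}$ there, and
\begin{equation}\label{differences}
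 \lp{h}{H^s_\Omega}\sim\lp{h}{L^2}+[\,\lp{\delta_\vartheta h}{L^2}]_s .
\end{equation}
We iterate in the norm
\[
 \lp{u}{W}=\lp{u}{G}+[\,\lp{\delta_\vartheta u}{F}]_s
 +\sum_\la\la\,[\,\lp{\delta_\vartheta u_\la}{U}]_s .
\]
By \eqref{free}, \eqref{differences} and $H^s_\Omega\subset M^\sigma$, the data norm
controls the $W$ norm of the free evolution. Conversely, $\lp{u}{W}$ controls
$\sum_\la\la\lp{u_\la}{L^\infty H^s_\Omega}$.

We have $(\mathcal Dv)\circ O_\vartheta=\mathcal D_\vartheta(v\circ O_\vartheta)$, where
$\mathcal D_\vartheta-\mathcal D$ is a combination of the $\partial_j$ with
coefficients $O(\vartheta)$. Indicating the derivative by a subscript,
\[
 \delta_\vartheta\bB_{\mathcal D}(u,v)
 =\bB_{\mathcal D_\vartheta}(\delta_\vartheta u,v\circ O_\vartheta)
 +\bB_{\mathcal D_\vartheta}(u,\delta_\vartheta v)
 +\bB_{\mathcal D_\vartheta-\mathcal D}(u,v).
\]
The last term is $O(\vartheta\lp{u}{G}\lp{v}{G})$ in $G$, and is harmless because
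$[\vartheta]_s<\infty$. In the first two terms, put the differenced factor in $F$
and the other in $G$. Theorem \ref{division} and rotation invariance give
$[\,\lp{\delta_\vartheta\bB(u,v)}{F}]_s\lesssim\lp{u}{W}\lp{v}{W}$.

For the last part of the $W$ norm we use \eqref{Uest}. Take its first alternative
when the difference falls on the higher frequency, and its second otherwise. With
$\Vert u_\la\Vert=\lp{u_\la}{M}+[\,\lp{\delta_\vartheta u_\la}{U}]_s$, this gives
\[
 \la_0[\,\lp{\delta_\vartheta P_{\la_0}\bB(u,v)}{U}]_s\lesssim
 \sum_{\la\ge\la_0/8}\Big(\frac{\la_0}\la\Big)^{4\ep}\la
 \big(\lp{u}{W}\Vert v_\la\Vert+\lp{v}{W}\Vert u_\la\Vert\big).
\]
Summing over $\la_0$, we see that $\bB$ is bounded on $W$. So is $\bT$, by the
Leibniz rule for $\delta_\vartheta$, Theorem \ref{division} and \eqref{cubic}.
The proof of Theorem \ref{main} now applies with $W$ in place of $G$, and with the dyadic
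norm $\Vert\cdot\Vert$ just defined in place of $M$. Continuity in time is shown in the next proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scatter}]
Each function $e^{\mp itD}P_\la\phi_\pm$ has finite $2$-variation in $X'$.
For $X'=L^2$ this is the inclusion $U\subset V$. For $X'=H^s_\Omega$, apply that
inclusion to $\delta_\vartheta P_\la\phi_\pm$ and use \eqref{differences}, letting $\vartheta\to0$ if $s=1$.

These functions therefore have one-sided limits in $X'$ at every point of
$[-\infty,\infty]$. At finite times the limits equal the values, by continuity in
$L^2$. The bounds already proved make the dyadic tails small uniformly in $t$, in
$\cB(X')$ and, when the data lie there, in $\cH^k(X')$. This gives continuity and
scattering. The scattering data lie in $\cB(X)$ by \eqref{bound} and Fatou's lemma.
\end{proof}

\section{Inductive Estimates I. The $U$ and $M$ Norms}\label{secI}

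\begin{proof}[Proof of estimate \eqref{Uest}]
For each angle $\beta$, let $\mathcal K_\beta$ be a partition of $\Sp$ into sets of
diameter at most $c\beta$ and measure $\sim\beta^3$. We take these partitions to be nested,
for instance by projecting dyadic cubes from the boundary of $[-1,1]^4$. Let
$\kappa^*\in\mathcal K_{2\beta}$ be the parent of $\kappa\in\mathcal K_\beta$, with
$\kappa^*=\kappa$ if $\beta=8$. Let $P_\kappa$ be the sharp projection to
$\xi/|\xi|\in\kappa$.

Put $\mathcal Z=\sum_{\la_1}\la_1Z_{u_{\la_1}}$. In each $\kappa$, choose a point
$\om_\kappa$ at which $\mathcal Z^2$ is at most its mean over $\kappa$. For
$\kappa\in\mathcal K_\beta$ define
\[
 S_\kappa=R^{\om_{\kappa^*}}_{\la_1\beta/4}-R^{\om_\kappa}_{\la_1\beta/8}.
\]
Since $R^\om_{2\la_1}u_{\la_1}=u_{\la_1}$, telescoping gives
\begin{equation}\label{whitney}
 P_{\la_0}(u_{\la_1}v)=\sum_\beta\sum_{\kappa\in\mathcal K_\beta}
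 P_\kappa P_{\la_0}(S_\kappa u_{\la_1}\cdot v).
\end{equation}
Indeed, the remainder after the scale $\beta$ is
$\sum_\kappa P_\kappa P_{\la_0}(R^{\om_\kappa}_{\la_1\beta/8}u_{\la_1}\cdot R^{\om_\kappa}_{\la_2\beta}v)$.
By Bernstein's inequality and orthogonality it is $O(\beta^{3/2})$ in
$L^\infty L^2$, for fixed $u_{\la_1}$ and $v$.

Because $|\om_\kappa-\om_{\kappa^*}|\le2c\beta$, Lemma \ref{block} applies to each
term of \eqref{whitney}, with $\om=\om_\kappa$ and $\theta=c\beta$. Put
$v_\kappa=a_v(\om_\kappa,32\beta)$. By \eqref{orth} and the definition of $M$,
\begin{equation}\label{vk}
 \sum_{\kappa\in\mathcal K_\beta}v_\kappa^2\lesssim\lp{v}{U}^2,\qquad
 v_\kappa\lesssim\beta^\sigma\lp{v}{M}.
\end{equation}
The analogous bounds hold for $a_{u_{\la_1}}(\om_\kappa,\beta)$.

Let $w$ be a test function as in \eqref{dual}. Pair each $N'$ with $P_\kappa w$,
and each $N''$ with $Q_{\ge d}P_\kappa w$. By \eqref{Vorth} with $q$ close to $2$,
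and by \eqref{mod},
\[
 \sum_{\kappa\in\mathcal K_\beta}\Big(\lp{P_\kappa w}{L^\infty L^2}^2
 +d\,\lp{Q_{\ge d}P_\kappa w}{L^2L^2}^2\Big)\lesssim\beta^{-\ep}.
\]
Apply \eqref{N1}, \eqref{N2} and the Cauchy--Schwarz inequality in $\kappa$.
The terms containing $z$ involve $w$ only through $\lp{P_\kappa w}{L^\infty L^2}$,
so in those terms we may sum over $\la_1$ first, using
$\sum_{\la_1}\la_1z_{u_{\la_1}}(\om,\beta)\le\beta^\ep\mathcal Z(\om)$. We find
$|\int\langle N,w\rangle\,dt|\lesssim(\la_0/\la_2)^{4\ep}(\Sigma_1+\Sigma_2)$, where
\begin{align*}
 \Sigma_1&=\sum_{\la_1}\la_1\sum_\beta\beta^{-\frac12-\frac\ep2}
 \Big(\sum_{\kappa\in\mathcal K_\beta}a_{u_{\la_1}}(\om_\kappa,\beta)^2v_\kappa^2\Big)^{1/2},\\
 \Sigma_2&=\sum_\beta\beta^{\frac\ep2}
 \Big(\sum_{\kappa\in\mathcal K_\beta}\mathcal Z(\om_\kappa)^2v_\kappa^2\Big)^{1/2}.
\end{align*}

In $\Sigma_1$, use the square sum in \eqref{vk} for either factor, and the
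supremum for the other. Since $\sigma-\frac12-\frac\ep2>0$, this gives both
alternatives in \eqref{Uest}. It is also clear that
$\Sigma_2\lesssim\sup\mathcal Z\cdot\lp{v}{U}\le\lp{u}{G}\lp{v}{U}$.

It remains to show $\Sigma_2\lesssim\lp{u}{F}\lp{v}{M}$. For fixed $\beta$, consider the measure
\[
 d\nu=\sum_{\kappa\in\mathcal K_\beta}v_\kappa^2|\kappa|^{-1}1_\kappa\,d\om .
\]
By \eqref{orth}, a ball with centre $\om$ and radius $\theta\ge\beta$ has measure
$O(a_v(\om,C\theta)^2)$. By \eqref{vk}, a ball of radius $\theta<\beta$ has measure
$O(\beta^{2\sigma}(\theta/\beta)^3\lp{v}{M}^2)$. Both are
$O(\theta^{2\sigma}\lp{v}{M}^2)$. By the choice of $\om_\kappa$ and \eqref{frostman},
\[
 \sum_{\kappa\in\mathcal K_\beta}\mathcal Z(\om_\kappa)^2v_\kappa^2
 \le\int\mathcal Z^2\,d\nu\lesssim\lp{\mathcal Z}{*}^2\lp{v}{M}^2 .
\]
Summing over $\beta$ completes the proof.
\end{proof}

\begin{proof}[Proof of estimate \eqref{Mest}]
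Fix $\om$ and a dyadic $\theta$. We must estimate $\lp{R^\om_{\la_0\theta}IN}{U}$
with a gain of $\theta^\sigma$. By \eqref{Uest} we may assume $\theta\le c$.
For any dyadic $\beta_0$,
\begin{equation}\label{shells}
 u_{\la_1}=R^\om_{\la_1\beta_0/4}u_{\la_1}+\sum_{\beta_0<\beta\le8}S_\beta u_{\la_1},
 \qquad S_\beta=R^\om_{\la_1\beta/4}-R^\om_{\la_1\beta/8}.
\end{equation}
Take $\beta_0=\theta/c$.

In the contribution of the first term we may replace $v$ by
$R^\om_{\la_2\beta_0}v$, whose $U$ norm is $O(\theta^\sigma\lp{v}{M})$. The required
bound then follows from \eqref{Uest} for the family
$(R^\om_{\la_1\beta_0/4}u_{\la_1})$.

To the other terms apply Lemma \ref{block} with $\Pi=R^\om_{\la_0\theta}P_{\la_0}$,
and then \eqref{energy}. Since
$(\theta/\gamma)^\sigma a_v(\om,16\gamma)\lesssim\theta^\sigma\lp{v}{M}$, they contribute
at most a constant times
\[
 \Big(\frac{\la_0}{\la_2}\Big)^{4\ep}\theta^\sigma\lp{v}{M}
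 \sum_{\la_1,\beta}\la_1\big(\beta^{4\ep}\lp{u_{\la_1}}{M}+z_{u_{\la_1}}(\om,\beta)\big).
\]
The last sum is $O(\lp{u}{G})$.
\end{proof}

\section{Inductive Estimates II. The $Z$ Norms}\label{secII}

This section proves \eqref{Zest}. Fix $\om$, write $u=u_{\la_1}$, and normalize so that
$A_u(\om)+Z_u(\om)\le1$ and $A_v(\om)\le1$. It is enough to show, for each angle
$\alpha$, that
\begin{equation}\label{zgoal}
 \sum_{\la_0}z_{IP_{\la_0}(uv)}(\om,\alpha)\lesssim\la_1\alpha^{3\ep}.
\end{equation}
Let $\Pi=R^\om_{\la_0\alpha}P_{\la_0}$, which is disposable. In the notation of Lemma
\ref{Zlem}, the summand in \eqref{zgoal} is $\zeta(\Pi(uv))$.

Let $\beta_0$ be the least dyadic number with
\[
 \beta_0\ge c^{-1}\alpha(\la_2/\la_1)^{1/2}.
\]
It does not depend on $\la_0$, and it may exceed $8$. We have
$\la_0\alpha^2\le\mu\beta_0^2\lesssim\la_0\alpha^2$. Using \eqref{shells} and Lemma
\ref{block} with $\theta=\alpha$, write
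\[
 \Pi(uv)=N''_{\beta_0}+\sum_{\beta_0<\beta\le8}(N'_\beta+N''_\beta),
 \qquad N''_{\beta_0}=\Pi(R^\om_{\la_1\beta_0/4}u\cdot v).
\]
In every term, including the first, put $\gamma=\alpha+\beta\la_1/\la_2$. As before, $v$
may be replaced by $R^\om_{16\la_2\gamma}v$.

We have $(\alpha/\gamma)^\sigma\gamma^{\sigma'}\le\alpha^{\sigma'}$. So \eqref{Z1} and
\eqref{N1} give
\[
 \zeta(N'_\beta)\lesssim\la_1(\la_0/\la_2)^{4\ep}\alpha^{3\ep}
 \big(\beta^{3\ep}+z_u(\om,\beta)\big).
\]
The sum of these terms over $\beta$ and $\la_0$ is $O(\la_1\alpha^{3\ep})$. For the remaining terms,
including $\beta=\beta_0$, estimate \eqref{Z2} with $d=c\mu\beta^2$ gives
\begin{equation}\label{remaining}
 \zeta(N''_\beta)\lesssim\frac{(\la_0\alpha)^\sigma}{\la_0\mu\beta^2}\lp{N''_\beta}{L^1E_\om}.
\end{equation}

\subsection{$Low\times High$ interactions}
Here $\mu=\la_1$, and there are $O(1)$ values of $\la_0\sim\la_2$. Put the low frequency
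factor in $L^2L^\infty$ and the other in $L^2E_\om$. By \eqref{axis} and the
boundedness of $Q_{<d}$ on $U$,
\[
 \lp{N''_\beta}{L^1E_\om}\lesssim
 \la_1^{\frac32}\bar\beta^{1+3\ep}\,\la_2^{\frac32-\sigma}\gamma^{\frac12-\ep}.
\]
Since $\beta\ge\beta_0$, we have $\la_2\gamma\lesssim\la_1\beta^2/\alpha$. Also
$\gamma\ge\alpha$. Hence
\[
 \zeta(N''_\beta)\lesssim\alpha^\sigma(\la_1\la_2\gamma)^{\frac12}\gamma^{-\ep}\beta^{-2}\bar\beta^{1+3\ep}
 \lesssim\la_1\alpha^{3\ep}\min(\beta^{3\ep},\beta^{-1}).
\]
This is summable in $\beta$, and \eqref{zgoal} follows in this case.

\subsection{$High\times High$ interactions}
By scaling take $\la_2=1$. Then $\la_1\sim1$ and $\mu\sim\la_0$. Fix $\beta$.
Let $u^\beta$ be the corresponding term of \eqref{shells}, and let
$v^\beta=R^\om_{32\beta}v$. These functions do not depend on $\la_0$, and their $U$
norms are $O(\beta^{\sigma'})$.

Apply \eqref{B1} with $q=r/2$, and then \eqref{B3}. Since $6/r=1-\ep$,
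\eqref{remaining} becomes
\[
 \zeta(N''_\beta)\lesssim\alpha^{1-\ep}\beta^{-2}\cdot
 \la_0\lp{Q_{<d}u^\beta}{L^2Y_{1/\la_0}}\cdot\la_0\lp{Q_{<d}v^\beta}{L^2Y_{1/\la_0}} .
\]
Here $d\sim\la_0\beta^2$, and the operators $Q_{<d}$ are absent when $\beta=\beta_0$.
We claim that for $h\in U$ of frequency $\sim1$,
\begin{equation}\label{logloss}
 \sum_{\la_0\le8}\la_0^2\lp{Q_{<d}h}{L^2Y_{1/\la_0}}^2\lesssim\log(2+\beta^{-1})\lp{h}{U}^2 .
\end{equation}
Each term is $O(\lp{h}{U}^2)$ by \eqref{twoscale_est}, which accounts for the range
$\la_0>\beta^2$. For $\la_0\le\beta^2$, write $Q_{<d}h=h-Q_{\ge d}h$. The terms with $h$
are summed by \eqref{twoscale_est}. The others are summable because
\[
 \la_0^2\lp{Q_{\ge d}h}{L^2L^2}^2\lesssim\la_0\beta^{-2}\lp{h}{U}^2
\]
by \eqref{mod}. This proves \eqref{logloss}.

The Cauchy--Schwarz inequality in $\la_0$ now gives
\[
 \sum_{\beta\ge\beta_0}\sum_{\la_0}\zeta(N''_\beta)\lesssim
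 \alpha^{1-\ep}\sum_{\beta\ge\beta_0}\beta^{-1+6\ep}\log(2+\beta^{-1})
 \lesssim\alpha^{5\ep}\log(2+\alpha^{-1}).
\]
This proves \eqref{zgoal}, and completes the proofs of Theorems
\ref{main}--\ref{scatter}.\qed

\section{Blow-up and Sharpness}

We concentrate the data along a null ray, as in Lindblad's counterexamples
\cite{L}. We then integrate out the transverse variables, as in Zhou \cite{Z}. To
reach the endpoint, we use the free wave $u$ in \eqref{bad} to amplify $v$.

\subsection{A Riccati inequality}
Write $x=(x_1,x')$. Fix $0\le\varphi\in C_0^\infty$, supported where
$-\frac32\le x_1\le-\frac12$ and $|x'|\le\frac12$, with $\varphi(-1,0)>0$. For
$\eta,T>0$ and $0<\delta\le T/3$, take the data
\begin{equation}\label{vdata}
 v(0)=v_0=\eta\,\varphi\big(x_1/\delta,\ x'/\sqrt{T\delta}\big),\qquad
 \partial_tv(0)=v_0^2-\partial_1v_0 .
\end{equation}
They are supported in $|x+Te_1|\le T$. Let $u$ be a free wave with data $(0,g)$, where
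$g\in C_0^\infty$.

Suppose that $v$ is a smooth solution of \eqref{bad} on $[0,T]\times\R^4$. By finite speed
of propagation, $v(t)$ is supported in $|x+Te_1|\le T+t$. Integrating the
equation in $x'$ gives
\[
 (\partial_t-\partial_1)\Big[(\partial_t+\partial_1)\int v\,dx'-\int(uv+v^2)\,dx'\Big]=0 .
\]
The bracket vanishes at $t=0$, so it vanishes identically.

On the hyperplane $x_1=t-\delta$, the support of $v(t)$ lies in the ball
$\Gamma=\{|x'|\le2\sqrt{T\delta}\}$. Let $y(t)$ be the mean of
$v(t,t-\delta,\cdot)$ over $\Gamma$. Then
\begin{equation}\label{riccati}
 y'(t)=\frac1{|\Gamma|}\int_\Gamma(uv+v^2)(t,t-\delta,x')\,dx',\qquad y(0)=c_1\eta,
\end{equation}
where $c_1>0$ depends only on $\varphi$.

\subsection{Proof of Theorem \ref{blowup}}
Fix $0<\eta<1$ and $T=2$. Choose $K$ so that $c_1\eta e^K>8$.

\emph{Step 1: the free wave.}
Let $0\le\psi\in C_0^\infty((\frac12,1))$ be non-zero. Define a real Schwartz function $g_n$ by
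\[
 \widehat{g_n}(\xi)=\psi(|\xi|)\sum_{j=1}^nh_j(\xi/|\xi|),\qquad
 h_j(\om)=2^j\psi(2^j|\om'|).
\]
We have $\lp{h_j}{L^2(\Sp)}\lesssim2^{-j/2}$ and $\lp{h_j}{H^1(\Sp)}\lesssim2^{j/2}$.
Hence $|\langle h_i,h_j\rangle_{H^{1/2}}|\lesssim2^{-|i-j|/2}$, and
$\lp{(0,g_n)}{\cB(H^{1/2}_\Omega)}\lesssim n^{1/2}$.

On the other hand, the free wave
$u_n=D^{-1}\sin(tD)g_n$ satisfies
\[
 \int_0^\infty u_n(t,te_1)\,dt
 =\frac1{(2\pi)^4}\int\frac{\widehat{g_n}(\xi)}{|\xi|^2-\xi_1^2}\,d\xi
 \sim\sum_{j=1}^n2^j\,2^{2j}\,2^{-3j}=n .
\]
The boundary terms at $t=\infty$ vanish because the phases $|\xi|\pm\xi_1$ are not
stationary on the support of $\widehat{g_n}$.

Take $g=\eta n^{-1/2}g_n$, with $n$ so large that the integral along the ray
exceeds $K$. Dyadic rescaling preserves both this integral and the norm. After
rescaling to a sufficiently high frequency, the function $b(t)=u(t,te_1)$ satisfies
\begin{equation}\label{amplify}
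 B(t):=\int_0^tb(t')\,dt'\ge K\qquad\text{for }1\le t\le2 .
\end{equation}
Now cut $g$ off smoothly outside a very large ball. This does not change $b$ on
$[0,2]$. The norm remains $O(\eta)$, since it is continuous on the Schwartz class.
From now on $u$ is fixed.

\emph{Step 2: the data for $v$ are small uniformly in $\delta$.}
For $h\in C_0^\infty$, put $h_\delta=h(x_1/\delta,x'/\sqrt{2\delta})$. Use Bernstein's
inequality in $x_1$ for low frequencies, and two derivatives for high frequencies. This gives
\[
 \lp{P_\la h_\delta}{L^2}\lesssim\delta^{5/4}\min\big((\la\delta)^{1/2},(\la\delta)^{-2}\big).
\]
Each $\Omega_{ij}h_\delta$ has the form $\delta^{-1/2}\tilde h_\delta$, with $\tilde h$ in a
bounded set of test functions. By interpolation,
\[
 \lp{P_\la h_\delta}{H^{1/2}_\Omega}\lesssim\delta\min\big((\la\delta)^{1/2},(\la\delta)^{-2}\big).
\]
Thus $(h_\delta,0)$ and $(0,\delta^{-1}h_\delta)$ are bounded in $\cB(H^{1/2}_\Omega)$.
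So the data \eqref{vdata} have norm $O(\eta)$.

\emph{Step 3: blow-up.}
In \eqref{riccati} we have $|u-b(t)|\le C_u\delta^{1/2}$. Therefore
$uv+v^2\ge bv+\frac12v^2-C_u^2\delta$. By Jensen's inequality, $\tilde y=e^{-B}y$ obeys
\[
 \tilde y'\ge\tfrac12e^B\tilde y^2-C_u^2e^{-B}\delta,\qquad\tilde y(0)=c_1\eta .
\]
If $\delta$ is small enough, then $\tilde y\ge c_1\eta/2$ on $[0,2]$. By
\eqref{amplify}, after decreasing $\delta$ again, $\tilde y'\ge\frac14e^K\tilde y^2$ on $[1,2]$.
Integrating gives
\[
 \tfrac14e^K\le\frac1{\tilde y(1)}\le\frac2{c_1\eta},
\]
which contradicts the choice of $K$. Since $\eta$ was arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{compact}}
Let $k>\frac32$, and choose $\frac12<\sigma<\min(\frac34,k-1)$. Let $f$ be supported in
the unit ball. Since $\langle x\rangle^{-1}\in E_\om$, estimate \eqref{B2} gives, for
$\la\ge1$,
\[
 \lp{P_\la f}{M^\sigma}\lesssim\la^\sigma\lp{\langle x\rangle P_\la f}{L^2}
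 \lesssim\la^{\sigma-k}\lp{f}{H^k}.
\]
For $\la\le1$ we have $\lp{P_\la f}{M^\sigma}\lesssim\la^2\lp{\widehat f}{L^\infty}\lesssim\la^2\lp{f}{L^2}$.
The same bounds hold for $g$, with $k-1$ in place of $k$. Hence
$\lp{(f,g)}{\cB(M^\sigma)}\lesssim\lp{(f,g)}{H^k\times H^{k-1}}$, and Theorems
\ref{main} and \ref{scatter} apply.

For the second statement we may assume $1\le k<\frac32$. In \eqref{vdata} take $u=0$,
$T=1/\delta$ and $\eta=2\delta/c_1$. For small $\delta$ the data are supported in the
unit ball, and their norm in $H^k\times H^{k-1}$ is $O(\delta^{\frac32-k})$. By
\eqref{riccati}, a global smooth solution would satisfy $y'\ge y^2$ on $[0,T]$ with
$y(0)=2/T$. This is impossible.\qed

\end{document}
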